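\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ql}{q_l}
\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Var}{\mathop{\rm Var}}

\begin{document}

\title{Bulk Perturbations, Critical Droplets and Singular Response in Spin Glass Ground States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove three results on the response of the Gaussian Edwards-Anderson ground state to the bulk perturbation of Palassini and Young. First, at any fixed strength $\epsilon$, the changes in the link and spin overlaps scale with the same exponents as the mean surface and volume fractions of the critical droplet of a single bond. The exponents are therefore independent of $\epsilon$. Second, in three dimensions the perturbation overturns a single connected cluster of linear size $L$ with probability at least of order $L^{-3/2}$, and the mean surface of a critical droplet diverges at least as $L^{1/2}$. Third, the response is singular in every dimension $d\ge3$: at strength $h$ per bond, the mean of $1-\ql$ in a large system is at least of order $h^{2/3}/\ln^2h$, while clusters of bounded size contribute only $O(h)$. The results hold for free and periodic boundary conditions and use no scaling hypothesis. They do not decide between the droplet, TNT and replica symmetry breaking pictures.
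\end{abstract}

\maketitle

\section{Introduction}

The competing pictures of the short-range spin glass differ in their predictions for excitations as large as the system. Let such an excitation have energy $L^{\theta'}$ and surface $L^{d_s}$. The droplet theory~\cite{fh,bm} has $\theta'>0$ and $d_s<d$ in the ordered phase. Replica symmetry breaking (RSB)~\cite{mpv} has $\theta'=0$ and $d_s=d$. The ``TNT'' picture~\cite{km,py} combines $\theta'=0$ with $d_s<d$.

Palassini and Young (PY)~\cite{py} estimated these exponents by adding a weak term that penalizes the ground state. Palassini, Liers, Juenger and Young (PLJY)~\cite{pljy} applied the method to exact ground states with up to $12^3$ spins. Their preferred fit has $d-d_s\simeq0.44$ and a small $\theta'$, but they could not exclude RSB, which Marinari and Parisi~\cite{mp} had favored. The analysis rests on a scaling form in which large clusters dominate the response. Middleton~\cite{middleton} questioned whether small clusters can be neglected.

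A second probe changes one coupling until the ground state switches. The cluster that flips is the critical droplet of that bond~\cite{ns00}. Shen {\em et al.}~\cite{shen} measured its size distribution. Chilin {\em et al.}~\cite{chilin}, whose simulations up to $L=18$ favor RSB, recently asked whether the two probes are equivalent and concluded that they are not.

There are few rigorous results. Chatterjee~\cite{chatterjee} proved disorder chaos for the spin overlap. He also showed that the mean volume of a critical droplet is at least of order $L$, as is the mean of the power $d/(d-1)$ of its surface. Newman and Stein related RSB to critical droplets with space-filling surfaces in infinite volume~\cite{ns24}, and have since argued that such droplets do not exist~\cite{ns25}. We do not use the latter claim. We know of no earlier quantitative theorem on the PY perturbation itself.

Our results are the following. Theorem~\ref{t1} shows that the unrestricted averages measured by PLJY have the same exponents as the corresponding averages for critical droplets, whichever picture is correct. Theorem~\ref{t2} gives lower bounds on the probability of system-size clusters and an upper bound on their energy. Theorem~\ref{t3} shows that for $d\ge3$ the link overlap has an infinite susceptibility, and that bounded clusters carry a vanishing share of its response.

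Section~\ref{s2} defines the two probes, and Section~\ref{s3} states and discusses the results. Theorems~\ref{t1} and~\ref{t2} are proved in Section~\ref{s4}, and Theorem~\ref{t3} in Section~\ref{s5}. Section~\ref{s6} concludes.

\section{Ground state perturbation method}
\label{s2}

We take $N=L^d$ Ising spins on $\{1,\dots,L\}^d$, with $d\ge2$, $L\ge10$, and free or periodic boundary conditions. The number of bonds satisfies $N\le N_b\le dN$. A {\em state} is a spin configuration up to global reversal. We identify it with the vector $S$ whose component on the bond $b=(ij)$ is $S_b=S_iS_j$. Then
\begin{equation}
{\cal H}(S)=-J\cdot S ,
\end{equation}
where the $J_b$ are independent standard Gaussians. We write $\la\cdots\ra$ and $P$ for disorder averages and probabilities. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$.

Let $S^{(0)}$ be the ground state and $E^{(0)}$ its energy. The PY perturbation of strength $\epsilon$ is the replacement
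\begin{equation}
J\to J-hS^{(0)},\qquad h=\epsilon/N_b .
\end{equation}
Both $S^{(0)}$ and the new ground state $\tilde S$ are almost surely unique.

The set of bonds on which two states differ is a {\em cut}. A cut $\Gamma$ divides the sites into two sides. Its area is $|\Gamma|$, and its volume $v(\Gamma)$ is the number of sites on the smaller side. A nonempty cut is {\em elementary} if both sides are connected, and every cut is a disjoint union of elementary cuts. If $\Delta$ is the cut between $S^{(0)}$ and $\tilde S$, their link and spin overlaps are given by
\begin{equation}
1-\ql=\frac{2|\Delta|}{N_b},\qquad 1-|q|=\frac{2v(\Delta)}{N}.
\end{equation}
The scaling form of PY and PLJY predicts, at fixed $\epsilon$,
\begin{equation}
\la1-|q|\ra\sim L^{-\mu},\qquad \la1-\ql\ra\sim L^{-\mu_l},
\label{ansatz}
\end{equation}
with $\mu=\theta'+d-d_s$ and $\mu_l=\theta'+2(d-d_s)$. We use these relations only to interpret the theorems.

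Now fix a bond $b$. Let $E_\pm$ be the lowest energy among states with $S_b=\pm1$, omitting the term of $b$ itself. The cut $D_b$ between the two minimizers is the surface of the critical droplet, and $J_b^c=(E_+-E_-)/2$ is the critical coupling. Neither depends on $J_b$. The cheapest excitation that changes $S_b$ costs $2|J_b-J_b^c|$.

\section{Results}
\label{s3}

\subsection{Comparison with single bond perturbations}

The mean surface and volume fractions of a critical droplet are
\begin{equation}
A_L=\frac1{N_b}\sum_b\frac{\la|D_b|\ra}{N_b},\quad
V_L=\frac1{N_b}\sum_b\frac{\la v(D_b)\ra}{N}.
\end{equation}

\begin{theorem}
\label{t1}
For $\epsilon>0$ and $0<\eta<1$ there are constants $c,C>0$, depending only on $d,\epsilon,\eta$, such that
\begin{align}
c\,A_L^{1+\eta}&\le\la1-\ql\ra\le C A_L^{1-\eta},\\
c\,V_L^{1+\eta}&\le\la1-|q|\ra\le C V_L^{1-\eta}.
\end{align}
\end{theorem}

If either exponent in Eq.~(\ref{ansatz}) exists for one $\epsilon$, it thus exists for all $\epsilon$ and has the same value. The drift of the effective exponents with $\epsilon$ found by PLJY must be a finite size effect, as they supposed. Also, $\la1-\ql\ra\to0$ if and only if $A_L\to0$. This is a quantitative, finite volume counterpart of the equivalence in Ref.~\cite{ns24}.

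The theorem also says how to compare the two probes. The mean surface of a critical droplet grows with exponent $d-\mu_l$. Chilin {\em et al.} extract $2.32(14)$ for this exponent from the data of Ref.~\cite{shen} and compare it with $d_s$. The quantity to compare it with is $3-\mu_l$, which is about $2.15$ for the periodic data analyzed by PLJY.

The probability that nothing changes is given exactly by
\begin{equation}
P(\Delta=\emptyset)=\big\la e^{\,hE^{(0)}-\epsilon h/2}\big\ra .
\label{exact}
\end{equation}
At fixed $\epsilon$ this tends to $e^{-e_0\epsilon}$ in every picture, where $-e_0$ is the limiting ground state energy per bond.

\subsection{System-size excitations}

We call an elementary cut {\em large} if each of its sides has diameter at least $L/20$ in the lattice distance.

\begin{theorem}
\label{t2}
(a) For $\epsilon\le N_b$,
\begin{equation}
P(\Delta\text{ is large})\ge c\,\epsilon e^{-2\epsilon}L^{-d/2}.
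\end{equation}
If $d\ge3$, this event contributes at least $c\,\epsilon e^{-2\epsilon}L^{1/2-d}$ to $\la1-\ql\ra$.

(b) For a uniformly chosen bond, $D_b$ is large with probability at least $cL^{-d/2}$. If $d\ge3$, its mean area is at least $cL^{1/2}$.

(c) For every $x>0$, with probability at least $1-e^{-cx}$ there is a large cut $\Gamma$ whose excitation energy in the unperturbed system is at most
\begin{equation}
x\left(\frac{|\Gamma|}{L}\right)^{1/2}\frac{v(\Gamma)}{N}\le x\,L^{-d/2}|\Gamma| .
\label{energy}
\end{equation}
\end{theorem}

In $d=3$ the bounds of Ref.~\cite{chatterjee} allow the mean area of a critical droplet to stay finite. Part (b) excludes this. Reference~\cite{chatterjee} also gives excitations with energy per unit area $O(L^{-1/2}\sqrt{\ln L})$, and asks whether the energy can be small compared with the square root of the area. Part (c) shows that it can for connected clusters of linear size $L$. We do not prove that these clusters hold a finite fraction of the spins, as the possibly disconnected excitations of Ref.~\cite{chatterjee} do.

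\subsection{Finite strength per bond}

Write $w(h)=\la1-\ql\ra$ for $\epsilon=hN_b$.

\begin{theorem}
\label{t3}
Let $d\ge3$.

(a) For $0<h\le1/4$ and $\lambda=\min(L,h^{-2/3})$,
\begin{equation}
w(h)\ge c\,h\,\frac{\lambda^{1/2}}{\ln^2\lambda}.
\end{equation}
In particular $w(h)\ge c\,h^{2/3}/\ln^2h$ whenever $L\ge h^{-2/3}$.

(b) For every $\ell=2^n$ with $2\le\ell\le L/2$, there is an $h\in[\ell^{-d/2},\ell^{-1/2}]$ with $w(h)\ge c\,h^{2/d}$.

(c) Bonds that lie in an elementary cut $\Gamma\subset\Delta$ of area at most $s$ contribute at most $2hs$ to $w(h)$.
\end{theorem}

By (a), the link susceptibility $w(h)/h$ diverges as $L\to\infty$ and $h\to0$, in either order. By (a) and (c), clusters of area $o(\lambda^{1/2}/\ln^2\lambda)$ carry a vanishing share of the response. This proves, for bounded clusters and the link overlap, the assumption that small clusters can be neglected in $d=3$.

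\subsection{Discussion of the results}

In $d=3$ we have shown that $0\le\mu_l\le5/2$ whenever this exponent exists. Suppose in addition, with PLJY, that the large clusters have volume of order $N$ and area of order $L^{d_s}$. Theorem~\ref{t2} then reads
\begin{equation}
\mu\le d/2,\qquad \theta'\le(d_s-1)/2 .
\end{equation}
For $d_s<d$ the second inequality is stronger than the Fisher-Huse bound $(d-1)/2$~\cite{fh}. It is what one would guess by combining Chatterjee's chaos theorem with the chaos exponent of Bray and Moore~\cite{bm}.

Scaling arguments~\cite{drossel} give $w(h)\sim h^{\beta}$ in an infinite system, with $\beta=(d-d_s)/(d_s-\theta')$. Theorem~\ref{t3}(b) implies $\beta\le2/d$. The unperturbed energy of $\tilde S$ exceeds $E^{(0)}$ by at most $h(1-\ql)$ per bond. Hence the exponent of Aldous and Percus~\cite{ap}, which relates the excess cost of a near-optimal solution to its distance from the optimum, is at least $1+d/2$ if it exists. For minimal spanning trees it is $2$~\cite{abl}.

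The estimates of PLJY, such as $\mu\simeq0.4$ to $0.6$ and the implied $\beta\simeq0.2$, lie well inside these bounds.

\section{The ground state cones}
\label{s4}

\subsection{Faces and their weights}

Put $K_b=J_bS_b^{(0)}$ and $K(\Gamma)=\sum_{b\in\Gamma}K_b$. The excitation across $\Gamma$ costs $2K(\Gamma)$. The couplings for which a given state is a ground state form a cone. The $2^{N-1}$ cones tile coupling space and are related by sign changes. Therefore $K$ has density $2^{N-1}g(K)$ on
\begin{equation}
\cC=\{K:\ K(\Gamma)\ge0\text{ for all cuts }\Gamma\},
\end{equation}
where $g(K)=\prod_bg_1(K_b)$ is the standard Gaussian density. The cone $\cC$ is convex, and increasing any component of $K$ keeps it in $\cC$.

For an elementary cut, let $F_\Gamma=\cC\cap\{K(\Gamma)=0\}$. With $da$ the area element, define
\begin{equation}
\rho_\Gamma=\frac{2^{N-1}}{|\Gamma|^{1/2}}\int_{F_\Gamma}g\,da,\qquad p_\Gamma=\frac{\rho_\Gamma|\Gamma|}{N_b}.
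\end{equation}
Sums over $\Gamma$ run over elementary cuts with $\rho_\Gamma>0$. We write $\la\cdots\ra_\Gamma$ for the normalized average over $F_\Gamma$ with weight $g$.

The {\em wall} $\cW_\Gamma$ is the set of $J$ at which two states differing by $\Gamma$ are both ground states. It consists of $2^{N-2}$ sign-changed copies of $F_\Gamma$. Its unit normal has entries $\pm|\Gamma|^{-1/2}$ on $\Gamma$ and zero elsewhere. Outside a set of codimension two, each point of a cone boundary lies on one wall, and exactly two states tie there.

Let $Z(K)=hN_b^{1/2}|K|$, so that $|hS\cdot K|\le Z(K)$ for every state $S$. Since $F_\Gamma$ is a cone in a hyperplane, $|K|$ is distributed under $\la\cdots\ra_\Gamma$ as the length of a standard Gaussian vector in $N_b-1$ dimensions. Gaussian concentration~\cite{blm} therefore gives, for both $\la\cdots\ra$ and $\la\cdots\ra_\Gamma$ and all $a\ge0$,
\begin{equation}
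\la Z\ra\le\epsilon,\qquad \la e^{aZ}\ra\le e^{a\epsilon+a^2\epsilon h/2}.
\label{Z}
\end{equation}
Note that $\epsilon h\le\epsilon^2$.

For a function $0\le f\le1$ on cuts, put
\begin{equation}
p[f]=\sum_\Gamma p_\Gamma f(\Gamma),\qquad \bar f=\frac1{N_b}\sum_b\la f(D_b)\ra .
\end{equation}
We will use Pr\'ekopa's theorem~\cite{prekopa} that marginals of log-concave functions are log-concave.

\begin{lemma}
\label{l1}
$c_\eta\bar f^{\,1+\eta}\le p[f]\le\bar f$ for every $\eta>0$. In particular $\sum_\Gamma p_\Gamma\le1$.
\end{lemma}

\begin{proof}
Fix $b\in\Gamma$ and parametrize $\cW_\Gamma$ by the couplings other than $J_b$. They range over the event $D_b=\Gamma$, the remaining coupling is $J_b^c$, and $da$ is $|\Gamma|^{1/2}$ times the volume element. Thus
\begin{equation}
\rho_\Gamma=2\big\la g_1(J_b^c)\,\one\{D_b=\Gamma\}\big\ra .
\label{rho}
\end{equation}
Sum over $b\in\Gamma$ and use $2g_1\le1$. This gives $p[f]\le\bar f$.

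In the same parametrization, the law of $|J_b^c|$ on the event $D_b=\Gamma$ is proportional to that of $|K_b|$ under the weight $\prod_{b'\ne b}g_1(K_{b'})$ on $F_\Gamma$. The weight is log-concave and the face is convex. Both are invariant under reversing the signs of $K$ on $\Gamma$, which exchanges the two tied states. So $K_b$ has an even log-concave density, which is nonincreasing in $|K_b|$. For $T\ge1$ it follows that
\begin{align}
P(D_b=\Gamma,|J_b^c|\le T)&\le T\,P(D_b=\Gamma,|J_b^c|\le1)\nonumber\\
&\le CT\rho_\Gamma ,
\end{align}
where the last step uses Eq.~(\ref{rho}).

Flipping one endpoint of $b$ shows that $|J_b^c|$ is at most the sum of $|J_{b'}|$ over the other bonds at that endpoint. Hence $P(|J_b^c|>T)\le Ce^{-cT^2}$, and
\[
\bar f\le CT\,p[f]+Ce^{-cT^2}.
\]
The choice $T=p[f]^{-\eta/(1+\eta)}$ completes the proof.
\end{proof}

\subsection{Lower bound on the response}

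Let $\one$ be the vector of ones and $\one_\Gamma$ the indicator vector of $\Gamma$. The cut $\Delta$ minimizes $(K-h\one)(\Gamma')$ over all cuts $\Gamma'$. So $\Delta=\emptyset$ exactly when $K\in\cC+h\one$, which is a subset of $\cC$. Translating the Gaussian density and using $\one\cdot K=-E^{(0)}$ gives Eq.~(\ref{exact}).

\begin{lemma}
\label{l2}
$P(\Delta=\Gamma)\ge\epsilon\,p_\Gamma\,e^{-\epsilon-\epsilon h/2}$.
\end{lemma}

\begin{proof}
Let $R_\Gamma$ be the set of points
\begin{equation}
K=K'+h\one-u\one_\Gamma,\qquad K'\in F_\Gamma,\quad 0<u<h .
\label{R}
\end{equation}
Since $K\ge K'$ componentwise, $R_\Gamma\subset\cC$. For any cut $\Gamma'$,
\[
(K-h\one)(\Gamma')=K'(\Gamma')-u|\Gamma\cap\Gamma'|\ge-u|\Gamma| ,
\]
with equality for $\Gamma'=\Gamma$. Thus $\Delta=\Gamma$ almost everywhere on $R_\Gamma$, and these sets are disjoint up to null sets.

The volume element is $|\Gamma|^{1/2}du\,da$. Because $K'(\Gamma)=0$ and $|h\one-u\one_\Gamma|^2\le\epsilon h$,
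\begin{equation}
g(K)\ge g(K')\,e^{-Z(K')-\epsilon h/2}.
\label{density}
\end{equation}
Integration gives $P(R_\Gamma)\ge\epsilon p_\Gamma e^{-\epsilon h/2}\la e^{-Z}\ra_\Gamma$. Now use Jensen's inequality and Eq.~(\ref{Z}).
\end{proof}

\subsection{Upper bound on the response}

The difficulty in the other direction is that the perturbed couplings are not Gaussian. We control their density by counting preimages. Let $M_h(J)$ be the set of states $S$ that are ground states for the couplings $J+hS$, and let $\cN_h(J)$ be their number. A ground state $S$ remains one if we add to each coupling a term with the sign of $S_b$. Hence
\begin{equation}
M_h(J)\subset M_{h+h'}(J')\quad\text{if}\quad \max_b|J_b-J'_b|\le h' .
\label{mono}
\end{equation}

\begin{lemma}
\label{l3}
For every $r\ge0$, both $\la\cN_h^r\ra$ and $\sum_\Gamma p_\Gamma\la\cN_h^r\ra_\Gamma$ are bounded by constants depending only on $r$ and $\epsilon$.
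\end{lemma}

\begin{proof}
Translate each cone separately. For any function $G\ge0$ this gives
\begin{align}
\la G(J-hS^{(0)})\ra&=\Big\la G(J)\!\!\sum_{S\in M_h(J)}\!\!e^{-hJ\cdot S-\epsilon h/2}\Big\ra\nonumber\\
&\ge e^{-\epsilon h/2}\la G\,\cN_h\,e^{-Z}\ra .
\end{align}
Take $G=\cN_h^r$. By Eq.~(\ref{mono}), $\cN_h(J-hS^{(0)})\le\cN_{2h}(J)$, so
\begin{equation}
\la\cN_h^{r+1}e^{-Z}\ra\le e^{\epsilon h/2}\la\cN_{2h}^r\ra .
\end{equation}
H\"older's inequality gives
\[
\la\cN_h^{r+1/2}\ra\le\la\cN_h^{r+1}e^{-Z}\ra^{\frac{2r+1}{2r+2}}\,\la e^{(2r+1)Z}\ra^{\frac1{2r+2}} .
\]
With Eq.~(\ref{Z}), a bound on the moment $r$ at strength $2\epsilon$ thus gives one on the moment $r+1/2$ at strength $\epsilon$. The first claim follows by induction from $r=0$.

For $K$ and $K'$ related by Eq.~(\ref{R}) we have $\cN_h(K')\le\cN_{2h}(K)$. The function $\cN_{2h}$ is invariant under the sign changes that relate the cones. Integrating its power $2r$ over the disjoint sets $R_\Gamma$ and using Eq.~(\ref{density}), we find
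\[
\epsilon\,e^{-\epsilon h/2}\sum_\Gamma p_\Gamma\la\cN_h^{2r}e^{-Z}\ra_\Gamma\le\la\cN_{2h}^{2r}\ra .
\]
The second claim follows from the Cauchy-Schwarz inequality, Eq.~(\ref{Z}) and $\sum p_\Gamma\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $f(\Gamma)$ be $|\Gamma|/N_b$ or $v(\Gamma)/N$, so that $\bar f$ is $A_L$ or $V_L$. Lemmas~\ref{l1} and~\ref{l2} give the lower bounds.

For the upper bounds, follow the segment $J-tS^{(0)}$, $0\le t\le h$. Almost surely it avoids all sets of codimension two in the cone boundaries and crosses finitely many walls. Both choices of $f$ are subadditive under symmetric difference. So $f(\Delta)$ is at most the sum of $f(\Gamma)$ over the crossings.

For a fixed state $S$, the map $(J',t)\mapsto J'+tS$ on $\cW_\Gamma\times(0,h)$ has Jacobian at most $|\Gamma|^{1/2}$. The image point has ground state $S$ when $S\in M_t(J')$. The mean number of crossings of $\cW_\Gamma$ is therefore at most
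\begin{equation}
|\Gamma|^{1/2}\int_0^h\!dt\int_{\cW_\Gamma}\sum_{S\in M_t(J')}g(J'+tS)\,da(J') .
\end{equation}
A ground state energy is never positive, so $(J'+tS)\cdot S\ge0$ in this sum. It follows that $g(J'+tS)\le g(J')e^{\epsilon h/2}$. Since $M_t\subset M_h$, we obtain
\begin{equation}
\la f(\Delta)\ra\le\frac\epsilon2\,e^{\epsilon h/2}\sum_\Gamma p_\Gamma f(\Gamma)\la\cN_h\ra_\Gamma .
\end{equation}
By H\"older's inequality and $f\le1$, the sum is at most
\[
p[f]^{1-\eta}\Big(\sum_\Gamma p_\Gamma\la\cN_h^{1/\eta}\ra_\Gamma\Big)^{\eta}.
\]
Lemmas~\ref{l1} and~\ref{l3} bound this by $C\bar f^{\,1-\eta}$.
\end{proof}

\subsection{Weight of the large cuts}

The next lemma uses gauge symmetry on many disjoint surfaces, as in the chaos argument of Ref.~\cite{chatterjee}, but applies it to the area of the walls.

\begin{lemma}
\label{l4}
$\displaystyle\sum_{\Gamma\text{ large}}\rho_\Gamma|\Gamma|^{1/2}v(\Gamma)\ge cNL^{1/2}$.
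\end{lemma}

\begin{proof}
Let $\Pi$ be a cut that separates sites $i$ and $j$. Let $\Omega$ be the set of $J$ for which $S^{(0)}_iS^{(0)}_j=1$. Reversing the couplings on $\Pi$ exchanges $\Omega$ with its complement. For almost every choice of the other couplings, the section of $\Omega$ thus has Gaussian measure $1/2$. By the Gaussian isoperimetric inequality~\cite{borell}, its boundary has Gaussian area at least $(2\pi)^{-1/2}$.

The boundary of $\Omega$ consists of the walls $\cW_\Gamma$ with $\Gamma$ separating $i$ from $j$. Such a wall has Gaussian area $\rho_\Gamma|\Gamma|^{1/2}/2$. When we integrate the sections over the other couplings, this area is multiplied by the length $(|\Gamma\cap\Pi|/|\Gamma|)^{1/2}$ of the projected normal. Hence
\begin{equation}
\sum_{\Gamma\text{ separates }i,j}\rho_\Gamma|\Gamma\cap\Pi|^{1/2}\ge\sqrt{2/\pi}.
\label{iso}
\end{equation}

Define the depth of a site $(x_1,\dots,x_d)$ as $\min_a\min(x_a,L+1-x_a)$. It changes by at most one along any bond. Put $m=\lfloor L/10\rfloor\ge L/20$. Take $i$ of depth greater than $4m$ and $j$ of depth at most $m$. Each of these two sets of sites has size at least $cN$. For $2m<r\le3m$, let $\Pi_r$ be the cut between depths $r$ and $r+1$. These $m$ cuts are disjoint, and they all separate $i$ from $j$.

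If $\Gamma$ separates $i$ from $j$ and meets some $\Pi_r$, then each of its sides contains a site of depth between $2m+1$ and $3m+1$. One side also contains $i$ and the other $j$, so $\Gamma$ is large. Now average Eq.~(\ref{iso}) over $r$, $i$ and $j$. The average of $|\Gamma\cap\Pi_r|^{1/2}$ is at most $(|\Gamma|/m)^{1/2}$, and the fraction of pairs separated by $\Gamma$ is at most $Cv(\Gamma)/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Lemma~\ref{l4} is equivalent to
\begin{equation}
\sum_{\Gamma\text{ large}}p_\Gamma\,v(\Gamma)|\Gamma|^{-1/2}\ge cL^{1/2}.
\end{equation}
The edge-isoperimetric inequality in the grid~\cite{bl} gives $|\Gamma|\ge v(\Gamma)^{(d-1)/d}$, and the periodic lattice only has more bonds. Consequently $v|\Gamma|^{-1/2}\le L^{(d+1)/2}$, which also proves the inequality in Eq.~(\ref{energy}). For $d\ge3$ we have in addition $v|\Gamma|^{-1/2}\le|\Gamma|$. Thus
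\begin{equation}
\sum_{\text{large}}p_\Gamma\ge cL^{-d/2},\quad
\sum_{\text{large}}p_\Gamma|\Gamma|\ge cL^{1/2}\ \ (d\ge3).
\end{equation}
Part (a) now follows from Lemma~\ref{l2}, and part (b) from Lemma~\ref{l1}.

For (c), put $t_\Gamma=(|\Gamma|/L)^{1/2}v(\Gamma)/2N$. Lemma~\ref{l4} says that $\Theta=\sum_{\text{large}}\rho_\Gamma t_\Gamma\ge c$. Let $Q(x)$ be the probability that $K(\Gamma)\ge xt_\Gamma$ for all large $\Gamma$. These conditions and $K\in\cC$ define a convex set of pairs $(K,x)$. So $\ln Q$ is concave by Pr\'ekopa's theorem, and $Q(0)=1$.

The event $K(\Gamma)<xt_\Gamma$ contains the points $K'+u\one_\Gamma/|\Gamma|$ with $K'\in F_\Gamma$ and $0<u<xt_\Gamma$. These have probability
\[
\rho_\Gamma\int_0^{xt_\Gamma}e^{-u^2/2|\Gamma|}\,du .
\]
At fixed $L$, two such events for different cuts intersect with probability $O(x^2)$. Hence $Q(x)\le1-\Theta x+O(x^2)$ as $x\to0$. Concavity then gives $Q(x)\le e^{-\Theta x}$ for all $x>0$.
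\end{proof}

\section{Box overlaps of correlated samples}
\label{s5}

To prove Theorem~\ref{t3} we compare two samples with nearly equal couplings. Disorder chaos forces their ground states apart in a large box. We show that they could not separate so quickly if $w(h)$ were small.

\subsection{Decorrelation in a box}

Let $J^1,J^2$ be standard Gaussian samples with correlation $\cos\psi$ on each bond, where $0<\psi<\pi/2$. Let $S^1,S^2$ be their ground states. For a box $B$ put $q_B=|B|^{-1}\sum_{i\in B}S^1_iS^2_i$.

Fix $\ell=2^n$ with $2\le\ell\le L/2$. Take an array of disjoint cubes of side $\ell$ that covers at least $2^{-d}N$ sites. Halve the cubes repeatedly, one coordinate at a time in cyclic order. Let $\delta_k(\psi)$ be the average of $\la1-|q_B|\ra$ over the resulting cubes of side $2^k$. Then $\delta_0=0$.

As a function of the two states, $1-|q_B|$ obeys the triangle inequality. Apply it to the samples $J\cos\phi+J'\sin\phi$ at $\phi=0,\psi,2\psi$, with $J,J'$ independent. This is the subadditivity argument of Kindler and O'Donnell~\cite{ko}, and it gives
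\begin{equation}
\delta_k(2\psi)\le2\,\delta_k(\psi).
\label{sub}
\end{equation}

Chatterjee~\cite{chatterjee} proved, for both boundary conditions, that
\begin{equation}
|\la S^1_iS^1_jS^2_iS^2_j\ra|\le(\cos\psi)^{{\rm dist}(i,j)} .
\end{equation}
At least half of the pairs in a cube of side $\ell$ are at distance $\ell/4$ or more. Using $1-|q_B|\ge(1-q_B^2)/2$ and $\cos\psi\le e^{-\psi^2/2}$, we get $\delta_n(\psi)\ge(1-e^{-1/8})/4$ for $\ell^{-1/2}\le\psi<2\ell^{-1/2}$. Any smaller angle can be doubled until it reaches this range. By Eq.~(\ref{sub}),
\begin{equation}
\delta_n(\psi)\ge c\,\psi\,\ell^{1/2}\qquad\text{for }\psi\le\ell^{-1/2}.
\label{chaos}
\end{equation}

\subsection{Fluctuations of box overlaps}

We represent the two samples as
\begin{equation}
J^{1,2}=(\cos\psi)^{1/2}X+(1-\cos\psi)^{1/2}Y^{1,2},
\end{equation}
with $X,Y^1,Y^2$ independent standard Gaussian vectors.

Consider disjoint boxes $B_a$ of a common shape, with volume $|B|$ and longest side $\ell_B$. Put $\alpha=|B|/\ell_B$. For fixed signs $\tau_i$ define
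\[
\Phi_a(S)=|B|^{-1}\Big|\sum_{i\in B_a}\tau_iS_i\Big|\in[0,1].
\]
If two states differ on $n_a$ bonds inside $B_a$, then
\begin{equation}
|\Phi_a(S)-\Phi_a(S')|\le n_a/\alpha .
\label{lip}
\end{equation}
To see this, join each ordered pair of sites of $B_a$ by the path that adjusts the coordinates in order. Each bond lies on at most $|B|\ell_B/2$ paths. If the smaller side of the cut has $v$ sites in $B_a$, then $v|B|\le2v(|B|-v)\le n_a|B|\ell_B/2$. Flipping $v$ spins changes $\Phi_a$ by at most $2v/|B|$, which gives Eq.~(\ref{lip}).

\begin{lemma}
\label{l5}
For every $h>0$,
\begin{multline}
\sum_a\Var\big(\Phi_a(S^1)\,\big|\,X\big)\\
\le\frac{CN_b}{\alpha}\Big(1+\frac{\psi^2}{h^2\alpha}\Big)\la1-\ql\,|\,X\ra ,
\end{multline}
where $\ql$ refers to the PY perturbation of $J^1$ at strength $h$ per bond.
\end{lemma}

\begin{proof}
We smooth $\Phi_a$ by coupling it to a weak random field, a device familiar from Ref.~\cite{aw}. Let $\kappa=h\alpha$. Let the $y_a$ be independent, with density $\omega(y)=\kappa^{-1}\cos^2(\pi y/2\kappa)$ on $[-\kappa,\kappa]$. Denote their average by $E_y$. Define
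\begin{equation}
\Psi(J,y)=\max_S\Big[J\cdot S+\sum_ay_a\Phi_a(S)\Big].
\end{equation}
For almost every $(J,y)$ the maximizer $S^y$ is unique. Let $n_y$ be the number of bonds on which it differs from the ground state $S^{(0)}$ of $J$.

By Eq.~(\ref{lip}), ${\cal H}(S^y)-E^{(0)}\le hn_y$. Under the PY perturbation, $S^y$ therefore lies at least $hn_y$ below $S^{(0)}$. The minimizer $\tilde S$ lies at most $2h|\Delta|$ below $S^{(0)}$. Hence
\begin{equation}
n_y\le2|\Delta|=N_b(1-\ql).
\label{ny}
\end{equation}
Put $\hat\Phi_a(J)=E_y\Phi_a(S^y)$. Equations~(\ref{lip}) and~(\ref{ny}), with $0\le\Phi_a\le1$, give
\begin{equation}
\sum_a\big(\hat\Phi_a-\Phi_a(S^{(0)})\big)^2\le N_b(1-\ql)/\alpha .
\label{close}
\end{equation}

The function $\Psi$ is Lipschitz. Almost everywhere, $\partial\Psi/\partial y_a=\Phi_a(S^y)$ and $\partial\Psi/\partial J_b=S^y_b$. Integration by parts in $y_a$ gives $\hat\Phi_a=E_y[\xi_a\Psi]$, where $\xi_a=-\omega'(y_a)/\omega(y_a)$. The $\xi_a$ are independent, with mean zero and variance $\pi^2/\kappa^2$. Thus $\hat\Phi_a$ is Lipschitz in $J$, and almost everywhere
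\[
\partial\hat\Phi_a/\partial J_b=E_y\big[\xi_a(S^y_b-S^{(0)}_b)\big].
\]
Apply Bessel's inequality to the sum over $a$, and then sum over $b$:
\begin{equation}
\sum_a|\nabla\hat\Phi_a|^2\le\frac{4\pi^2}{\kappa^2}E_yn_y\le\frac{4\pi^2N_b(1-\ql)}{h^2\alpha^2}.
\label{grad}
\end{equation}
The Gaussian Poincar\'e inequality~\cite{blm} in $Y^1$ bounds the conditional variance of $\hat\Phi_a(J^1)$ by $(1-\cos\psi)\la|\nabla\hat\Phi_a|^2|X\ra$. Since $1-\cos\psi\le\psi^2/2$, the lemma follows from Eqs.~(\ref{close}) and~(\ref{grad}).
\end{proof}

\subsection{Passing to the next scale}

\begin{lemma}
\label{l6}
For $0\le k<n$ and every $h>0$,
\begin{multline}
\delta_{k+1}(\psi)^{1/2}\le\delta_k(\psi)^{1/2}\\
+C\Big[2^kw(h)\Big(1+\frac{\psi^2}{h^22^{k(d-1)}}\Big)\Big]^{1/2}.
\label{rec}
\end{multline}
\end{lemma}

\begin{proof}
Going from side $2^k$ to side $2^{k+1}$ takes $d$ mergers of pairs of boxes. Consider one of them. Let the two halves of $B$ have overlaps $q'$ and $q''$, and put
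\[
U=\tfrac12|q'+q''|=|q_B|,\qquad V=\tfrac12|q'-q''| .
\]
Then $1-|q_B|=\gamma+z$, where $\gamma=1-(|q'|+|q''|)/2$ and $z=\max(V-U,0)$.

If $z>0$, then $z=\min(|q'|,|q''|)$. In that case $\gamma\ge(1-z)/2$, so $2\gamma^{1/2}+z\ge1$. It follows in all cases that
\begin{equation}
(1-|q_B|)^{1/2}\le\gamma^{1/2}+z .
\label{point}
\end{equation}

Given $X$, the states $S^1$ and $S^2$ are independent and identically distributed. The conditional mean of $U^2-V^2=q'q''$ is then an average of the squares $\la S^1_iS^1_j|X\ra^2$, and is nonnegative. So the conditional root mean squares $\bar U,\bar V$ satisfy $\bar U\ge\bar V$, which implies $z\le|U-\bar U|+|V-\bar V|$. Since $U\ge0$,
\[
\la(U-\bar U)^2|X\ra=2\bar U\big(\bar U-\la U|X\ra\big)\le2\Var(U|X),
\]
and the same holds for $V$. Therefore
\begin{equation}
\la z^2|X\ra\le4\Var(U|X)+4\Var(V|X).
\end{equation}

By the Efron-Stein inequality~\cite{blm} and the symmetry between the samples, $\la\Var(U|X)\ra\le2\la\Var(U|X,Y^2)\ra$, and likewise for $V$. With $X$ and $Y^2$ fixed, $U$ has the form $\Phi_a(S^1)$ with $\tau=S^2$. So does $V$, with $\tau$ reversed on one half of each box. Lemma~\ref{l5} thus applies to both.

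Here $\ell_B=2^{k+1}$, $\alpha\ge2^{k(d-1)}$, and there are at least $2^{-d}N/|B|$ boxes. The average of $\la z^2\ra$ over the boxes is therefore at most $C$ times the square bracket in Eq.~(\ref{rec}). Apply Minkowski's inequality to Eq.~(\ref{point}), averaging over the disorder and the boxes, and add the $d$ mergers.
\end{proof}

\subsection{Summing over scales}

\begin{proof}[Proof of Theorem~\ref{t3}]
(a) Take the largest $\ell=2^n\le\min(L/2,h^{-2/3})$. Then $\ell\ge2$ and $\lambda/4<\ell\le\lambda$. Put $\psi_k=2^kh$ and $r_k=\delta_k(\psi_k)/\psi_k$. Equation~(\ref{sub}) gives $r_{k+1}\le\delta_{k+1}(\psi_k)/\psi_k$. For $d\ge3$ we have $\psi_k^2\le h^22^{k(d-1)}$, so Lemma~\ref{l6} gives
\[
r_{k+1}^{1/2}\le r_k^{1/2}+C\,[w(h)/h]^{1/2}.
\]
Hence $r_n\le Cn^2w(h)/h$. On the other hand $\psi_n=\ell h\le\ell^{-1/2}$, and Eq.~(\ref{chaos}) gives $r_n\ge c\,\ell^{1/2}$. Comparing the two bounds proves (a).

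(b) Fix $\psi=\ell^{-1/2}$. At scale $k$ use Lemma~\ref{l6} with $h_k=\psi\,2^{-k(d-1)/2}$, which lies in the stated interval. With Eq.~(\ref{chaos}),
\[
c\le\sum_{k=0}^{n-1}\big[2^kw(h_k)\big]^{1/2}.
\]
Let $\zeta=\max_kw(h_k)/h_k^{2/d}$. Since $2^kh_k^{2/d}=(2^k/\ell)^{1/d}$, the sum is at most $C\zeta^{1/2}$. So $\zeta\ge c$.

(c) If $\Gamma\subset\Delta$ is a cut, then so is $\Delta\setminus\Gamma$. The optimality of $\Delta$ forces $K(\Gamma)\le h|\Gamma|$. If $|\Gamma|\le s$, each $b\in\Gamma$ then satisfies $|J_b-J_b^c|\le hs$. Because $J_b^c$ is independent of $J_b$, this has probability at most $hs$. The contribution to $\la1-\ql\ra$ is at most twice that.
\end{proof}

\section{Conclusions}
\label{s6}

We have shown that the bulk perturbation and the single bond perturbation yield the same exponents $\mu$ and $\mu_l$, at every fixed strength. In three dimensions the bulk perturbation excites connected clusters of linear size $L$ with probability at least of order $L^{-3/2}$. The link overlap responds singularly, and bounded clusters do not account for its response. These statements hold at all sizes, so they are not subject to the corrections to scaling that limited the conclusions of PLJY.

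We have not determined $\theta'$ or $d_s$, and all three pictures are compatible with our bounds. By Theorem~\ref{t1}, the question left open by PLJY, whether $\la1-\ql\ra$ vanishes for large $L$, is equivalent to whether the mean surface of a critical droplet is $o(L^d)$.

\end{document}
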